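# Central motives via leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cass, van den Hove and Scholbach that Gaitsgory's functor on integral motives is central, is monoidal, and preserves (anti-effective) stratified Tate motives. It applies to every parahoric and over the same base schemes. In place of hyperbolic localization, we use an elementary fact: a motive on the affine flag variety which commutes with the standard objects is controlled by its pushforward to the affine Grassmannian.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Leading terms. 4. Nearby cycles and convolution. 5. The central functor.

## 1. Introduction

Let $G$ be a split reductive group. By a theorem of Bernstein, averaging over $G(\mathbf F_q[[t]])$ identifies the center of the Iwahori–Hecke algebra with the spherical Hecke algebra. Geometrically, averaging is pushforward along the projection $\pi\colon \mathrm{Fl}\to \mathrm{Gr}$ from the affine flag variety to the affine Grassmannian. Gaitsgory [Gai01] realized the inverse map by nearby cycles, and Zhu [Zhu14] recast this using a degeneration of $\mathrm{Gr}$ to $\mathrm{Fl}$. Cass, van den Hove and Scholbach [CHS24] carried out the construction for motives with integral coefficients.

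We show that their main theorem follows from two simple properties of Gaitsgory's functor: its values are central, and it is a section of $\pi_*$.

### 1.1. The central functor

Let $S$ be a connected scheme, smooth of finite type over a field or a Dedekind ring. Let $\mathbf f$ be a facet in the closure of the base alcove $\mathbf a_0$. It determines a parahoric subgroup $P_{\mathbf f}\subset LG$, a partial affine flag variety $\mathrm{Fl}_{\mathbf f}$, and a family $\mathrm{Gr}_{\mathcal G_{\mathbf f}}\to\mathbf A^1_S$. This family is $\mathrm{Gr}\times\mathbf G_m$ over $\mathbf G_m$, and its special fiber is $\mathrm{Fl}_{\mathbf f}$. Writing $\Upsilon$ for unipotent nearby cycles, put
$$\mathsf Z_{\mathbf f}\colon \mathrm{DM}(L^+G\backslash \mathrm{Gr})\to \mathrm{DM}(P_{\mathbf f}\backslash \mathrm{Fl}_{\mathbf f}),\qquad A\mapsto \Upsilon(A\boxtimes \mathbf Z_{\mathbf G_m}).$$
Let $\mathsf H_{\rm sph}$ and $\mathsf H_{\mathbf f}$ be the subcategories of stratified Tate motives in the source and target. The following is [CHS24, Theorem 1.4]. We prove it in Section 5.

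**Theorem 1.1.** *Let $A,B\in\mathsf H_{\rm sph}$ and $M\in\mathsf H_{\mathbf f}$.*

1. *The functor $\mathsf Z_{\mathbf f}$ maps $\mathsf H_{\rm sph}$ to $\mathsf H_{\mathbf f}$ and preserves anti-effective objects.*
2. *There are natural isomorphisms $\mathsf Z_{\mathbf f}(A)\star M\cong M\star \mathsf Z_{\mathbf f}(A)$.*
3. *There are natural isomorphisms $\mathsf Z_{\mathbf f}(A)\star \mathsf Z_{\mathbf f}(B)\cong \mathsf Z_{\mathbf f}(A\star B)$.*

*These data define a monoidal functor from $\mathrm{Ho}(\mathsf H_{\rm sph})$ to the Drinfeld center of $\mathrm{Ho}(\mathsf H_{\mathbf f})$, and likewise for the anti-effective subcategories.*

### 1.2. Detection on the affine Grassmannian

Let $I$ be the Iwahori subgroup and $W$ the Iwahori–Weyl group. For $w\in W$, let $T_w$ be the extension by zero of $\mathbf Z$ from the Schubert cell $\mathrm{Fl}^w$. For a motive $M$ on a partial affine flag variety, its *stalk* $M_w\in \mathrm{DM}(S)$ is its $*$-pullback to the point $w$.

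**Theorem 1.2.** *Let $\mathcal T\subset \mathrm{DM}(S)$ be a strictly full stable subcategory with $\mathcal T(-1)\subset\mathcal T$. Let $M\in \mathrm{DM}(I\backslash \mathrm{Fl})$ be bounded, and suppose that $T_x\star M\cong M\star T_x$ for every $x\in W$. If all stalks of $\pi_*M$ lie in $\mathcal T$, then so do all stalks of $M$.*

Here $M$ is not assumed to be Tate, and the isomorphisms need not satisfy any compatibility. The proof, in Section 3, considers a longest $w$ with $M_w\notin\mathcal T$.

Part (2) of Theorem 1.1 follows from smooth and proper base change, so we prove it first. Part (1) is then Theorem 1.2 for $M=\mathsf Z_{\mathbf a_0}(A)$ and a category $\mathcal T$ of anti-effective Tate motives. Part (3) is Theorem 1.2 for $\mathcal T=0$, applied to the cofiber of the Künneth map. Other facets follow by pushforward.

### 1.3. Whitney–Tate stratifications

The same argument verifies the universal anti-effective Whitney–Tate condition of [CHS24, Theorem 1.1], cf. §5.5. The strata of $\mathrm{Gr}_{\mathcal G_{\mathbf f}}$ are the products of $L^+G$-orbits with $\mathbf G_m$, and the $P_{\mathbf f}$-orbits in the special fiber.

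**Theorem 1.3.** *Let $\iota$ be the inclusion of a stratum of $\mathrm{Gr}_{\mathcal G_{\mathbf f}}$. Then $\iota_*\mathbf Z$ restricts to an anti-effective Tate motive on every stratum, and its formation commutes with every finite type base change $S'\to S$.*

### 1.4. Relation to earlier work

In [CHS24], Tateness and the Künneth isomorphisms are reduced to the case of a torus by hyperbolic localization in families. This requires linearizing $\mathbf G_m$-actions and computing their fixed points over $\mathbf Z$. One must also show that constant terms preserve and reflect Tateness, using attractor decompositions of Demazure schemes and [HN02]. We need none of these steps, nor nearby cycles over $\mathbf A^2$. We keep the construction of the functor and the ind-properness of the family. For étale motives with the residue characteristic inverted, one can also use the general theory of full nearby cycles, as in [BÇ26]. That theory does not cover the present setting.

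Several of our ideas have precedents. Arkhipov and Bezrukavnikov [AB09] compare the supports of $T_x\star M$ and $M\star T_x$ to construct Wakimoto filtrations. This comparison is also used in [CHS24, §5], after Theorem 1.1 has been established. Length arguments for central elements of Hecke algebras appear in [Ros13] and [Gao18, §4]. Our contribution is Theorem 1.2 and its use to prove Theorem 1.1.

The centrality isomorphism is Gaitsgory's. Encoding it in a functor of two variables follows [Gai01], [Bez04] and [BR22, §4]. Obtaining a lax monoidal structure by adjunction follows [ALWY23] and [vdH24, Proposition 8.5].

The further results of [CHS24], on t-exactness, fusion and generic Hecke algebras, are not treated here.

## 2. Preliminaries

### 2.1. Motives

We use Spitzweck's categories $\mathrm{DM}$ [Spi18], extended to ind-schemes and quotient prestacks as in [RS20, §2] and [CHS22, §2]. They satisfy base change, the projection formula, localization, relative purity, homotopy invariance and Nisnevich descent. The functors $f^*,f_*,f_!,f^!$ used below preserve colimits. They commute with forgetting equivariance, which is conservative. A motive on an ind-scheme is *bounded* if it is supported on a closed subscheme of finite type. We write $\Gamma_c$ for $!$-pushforward to $S$.

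The only motivic cohomology we need is the following [Spi18]. If $U$ is connected and smooth over $S$, then
$$\mathrm{RHom}_U(\mathbf Z,\mathbf Z)=\mathbf Z,\qquad \mathrm{RHom}_U(\mathbf Z,\mathbf Z(-n))=0\quad(n>0).\tag{2.1}$$

Let $\mathcal E_n(U)\subset\mathrm{DM}(U)$ be the smallest stable subcategory containing $\mathbf Z,\mathbf Z(-1),\dots,\mathbf Z(-n)$. Put $\mathcal E_{-1}(U)=0$ and $\mathcal E(U)=\bigcup_n\mathcal E_n(U)$. The next lemma is a slice argument in the style of [HK06]. It replaces [RS20, Proposition 3.1.23].

**Lemma 2.1.** *Let $U$ be connected and smooth over $S$. If $M\in \mathrm{DM}(U)$ lies in $\mathcal E_n$ Zariski-locally, then $M\in\mathcal E_n(U)$.*

*Proof.* The scheme $U$ is irreducible. Choose a finite cover by nonempty opens $U_\alpha$ on which $M$ lies in $\mathcal E_n$, and put $Q(V)=\mathrm{RHom}_V(\mathbf Z,M)$. For nonempty opens $V'\subset V\subset U_\alpha$, checking on generators with (2.1) shows that:

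- $Q(V)$ is a perfect complex and $Q(V)\to Q(V')$ is an isomorphism;
- the cofiber of $Q(V)\otimes\mathbf Z\to M|_V$ lies in $\mathcal E_{n-1}(V)(-1)$.

Thus the Čech diagram computing $Q(U)$ is constant, and $Q(U)\cong Q(U_\alpha)$ for all $\alpha$. The cofiber of $Q(U)\otimes \mathbf Z\to M$ therefore lies locally in $\mathcal E_{n-1}(-1)$. We conclude by induction on $n$. ∎

### 2.2. Affine flag varieties

The closure of $\mathbf a_0$ contains the facet $\mathbf f_0$ of the origin. Thus $P_{\mathbf a_0}=I$ and $P_{\mathbf f_0}=L^+G$. Let $W_{\mathbf f}\subset W$ be the finite parabolic subgroup attached to $\mathbf f$, and put $W_0=W_{\mathbf f_0}$. Let $\ell$ be the length function, so that $\mathrm{Fl}^w\cong\mathbf A^{\ell(w)}$. We write $\pi_{\mathbf f}\colon \mathrm{Fl}\to \mathrm{Fl}_{\mathbf f}$ for the projection, so that $\pi=\pi_{\mathbf f_0}$.

The category of *stratified Tate motives* on $\mathrm{Fl}_{\mathbf f}$ is generated under colimits and shifts by the objects $\iota_!\mathbf Z(n)$, where $\iota$ is the inclusion of a $P_{\mathbf f}$-orbit. Allowing only $n\le0$ gives the *anti-effective* objects. For bounded motives, both conditions can be checked by restricting to the orbits. For equivariant motives, they refer to the underlying motive.

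We use two standard facts, neither of which involves a degeneration.

**(F1)** The map $LG\to \mathrm{Fl}_{\mathbf f}$ has sections Zariski-locally. Each $P_{\mathbf f}$-orbit $O$ is connected and smooth over $S$, and the orbit map $P_{\mathbf f}\to O$ has sections Zariski-locally. See [Fal03], [RS20, §4] and [CHS22, Proposition 3.2].

**(F2)** For an orbit inclusion $\iota$, the motive $\iota_*\mathbf Z$ is anti-effective stratified Tate and commutes with base change in $S$. Convolution preserves $\mathsf H_{\mathbf f}$ and its anti-effective subcategory. See [CHS22, Proposition 3.7, Definition and Lemma 4.11].

In particular, every object of $\mathsf H_{\mathbf f}$ is a filtered colimit of bounded objects of $\mathsf H_{\mathbf f}$, namely its $!$-restrictions to finite closed unions of orbits.

**Corollary 2.2.** *A bounded motive in $\mathrm{DM}(P_{\mathbf f}\backslash \mathrm{Fl}_{\mathbf f})$ with stalks in $\mathcal E(S)$ is anti-effective stratified Tate.*

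*Proof.* By equivariance and (F1), its restriction to an orbit is Zariski-locally the pullback of a stalk. Apply Lemma 2.1. ∎

### 2.3. Convolution

Let $K\subset L$ be either $P_{\mathbf f}\subset LG$ over $Y=S$, or the global pair of §4.2 over a base $Y$. In both cases $X=L/K$ is ind-proper, and $L\to X$ has sections Nisnevich-locally. The pullback of $F\boxtimes F'$ to $L\times_YX$ descends to a motive $F\tilde\boxtimes F'$ on $L\times^KX$, and
$$F\star F'=m_*(F\tilde\boxtimes F'),\qquad m\colon L\times^KX\to X.$$
For bounded objects, the $K$-torsors here can be replaced by torsors under a smooth quotient of finite type. This is the usual monoidal structure on $\mathrm{DM}(K\backslash X)$, cf. [RS21, §3] and [CHS22, §4.2]. We consider monoidal structures only on homotopy categories.

Proper base change and the projection formula give two formal properties.

**(C1)** Pullback along $Y'\to Y$ is monoidal. So is the exterior product for a product of two pairs. In particular, the action functor $\mathrm{DM}(Y)\times \mathrm{DM}(K\backslash X)\to \mathrm{DM}(K\backslash X)$ is monoidal.

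**(C2)** Let $K\subset K'$, with projection $\rho\colon L/K\to L/K'$. If $\rho_*F'$ is the restriction of a $K'$-equivariant motive $F''$, then $\rho_*(F\star F')\cong\rho_*F\star F''$.

For (C2), push $F\tilde\boxtimes F'$ forward along
$$L\times^KL/K\to L\times^KL/K'\to L\times^{K'}L/K'.$$
Each arrow is locally the product of $\rho$ with an identity map, so the result is $\rho_*F\tilde\boxtimes F''$.

## 3. Leading terms

In this section the base may be any scheme of finite type over $S$.

### 3.1. Stalks of convolutions

Let $M\in \mathrm{DM}(I\backslash \mathrm{Fl})$. The orbit map $I\to \mathrm{Fl}^w$ has a section, so $M|_{\mathrm{Fl}^w}$ is the pullback of $M_w$. Recall that
$$\Gamma_c(\mathbf A^1,\mathbf Z)=\mathbf Z(-1)[-2],\qquad \Gamma_c(\mathbf G_m,\mathbf Z)=\mathbf Z[-1]\oplus\mathbf Z(-1)[-2].$$

**Lemma 3.1.** *Let $w\in W$, and let $s$ be a simple reflection.*

1. *If $sw>w$, then $(T_s\star M)_w\cong M_{sw}(-1)[-2]$. If $sw<w$, there is a fiber sequence*
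$$M_w[-1]\oplus M_w(-1)[-2]\to (T_s\star M)_w\to M_{sw}.$$
*The same holds for $M\star T_s$, with $ws$ in place of $sw$.*
2. *If $w$ is shortest in $wW_{\mathbf f}$, then $(\pi_{\mathbf f*}M)_w$ has a finite filtration with graded pieces $M_{wu}(-\ell(u))[-2\ell(u)]$, for $u\in W_{\mathbf f}$.*

*Proof.* (1) Let $u_s$ and $u_{-s}$ be the root homomorphisms of the simple affine root of $s$ and of its negative. The map $a\mapsto u_s(a)\dot sI$ identifies $\mathbf A^1$ with $\mathrm{Fl}^s$. By proper base change, the stalks of $T_s\star M$ and $M\star T_s$ at $w$ are $\Gamma_c(\mathbf A^1,\phi^*M)$ and $\Gamma_c(\mathbf A^1,\psi^*M)$, where
$$\phi(a)=\dot s^{-1}u_s(-a)\dot wI,\qquad \psi(a)=\dot w\,u_s(a)\dot sI.$$

If $sw>w$, then $\dot w^{-1}u_s(a)\dot w\in I$, so $\phi$ lands in $\mathrm{Fl}^{sw}$. If $sw<w$, then $\dot w^{-1}u_{-s}(a)\dot w\in I$. For invertible $a$, a computation in $\mathrm{SL}_2$ gives $\dot s^{-1}u_s(-a)\in I\,u_{-s}(\pm a^{-1})$. Hence $\phi$ maps $\mathbf G_m$ to $\mathrm{Fl}^w$ and $0$ to $\mathrm{Fl}^{sw}$, and localization gives the fiber sequence. Inverting these relations gives the corresponding statements for $\psi$.

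(2) The fiber $\dot wP_{\mathbf f}/I$ is paved by the affine spaces $\dot w\,\mathrm{Fl}^u$ for $u\in W_{\mathbf f}$. Since $\ell(wu)=\ell(w)+\ell(u)$, we have $\dot w\,\mathrm{Fl}^u\subset \mathrm{Fl}^{wu}$. Apply proper base change and localization. ∎

Fix $\mathcal T$ as in Theorem 1.2. Call $w$ *bad for $M$* if $M_w\notin\mathcal T$.

**Lemma 3.2.** *Suppose that every bad element for $M$ has length at most $n$. Let $x,w\in W$ with $\ell(w)\ge n+\ell(x)$. Then:*

- *$w$ is bad for $T_x\star M$ if and only if $x^{-1}w$ is bad for $M$;*
- *$w$ is bad for $M\star T_x$ if and only if $wx^{-1}$ is bad for $M$.*

*In particular, bad elements for either convolution have length at most $n+\ell(x)$.*

*Proof.* We treat left convolution, the other case being symmetric. If $\ell(x)=0$, then $(T_x\star M)_w=M_{x^{-1}w}$.

Let $x=s$ be simple, so that $\ell(w)>n$. If $sw>w$, then $M_{sw}$ and $(T_s\star M)_w$ both lie in $\mathcal T$. If $sw<w$, then $M_w\in\mathcal T$, and the fiber sequence of Lemma 3.1 gives the equivalence.

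The general case follows by induction on $\ell(x)$. Indeed, when lengths add, multiplication $\mathrm{Fl}^v\tilde\times \mathrm{Fl}^{v'}\to \mathrm{Fl}^{vv'}$ is an isomorphism, so $T_v\star T_{v'}\cong T_{vv'}$. ∎

### 3.2. Proof of Theorem 1.2

We need a standard observation about alcoves.

**Lemma 3.3.** *For every $y\in W$, there is an $x\in W$ which is longest in $W_0x$ and satisfies $\ell(xy)=\ell(x)+\ell(y)$.*

*Proof.* Let $\mathcal C$ be the open Weyl chamber containing $y\mathbf a_0$. Choose a translation $v\in W$ with $v(0)\in-\mathcal C$, and let $x^{-1}$ be the longest element of $vW_0$. The alcove $x^{-1}\mathbf a_0$ has $v(0)$ in its closure, so it lies in $-\mathcal C$.

The length $\ell(xy)$ is the number of walls separating $x^{-1}\mathbf a_0$ from $y\mathbf a_0$. It therefore suffices to show that no wall separates $\mathbf a_0$ from both. Every root $\alpha$ has opposite signs on these two alcoves. So if both lie on one side of a wall $\{\alpha=k\}$, then $k\ne0$ and that side contains the origin. It then contains $\mathbf a_0$. ∎

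*Proof of Theorem 1.2.* Suppose that $M$ has bad elements. Since $M$ is bounded, there is one of maximal length, say $y$ of length $n$. Choose $x$ as in Lemma 3.3.

By Lemma 3.2, the element $xy$ is bad for $T_x\star M\cong M\star T_x$. By the same lemma, $y'=xyx^{-1}$ is bad for $M$. In particular $\ell(y')\le n$.

For $u\in W_0$, we have $xy=(y'u)(u^{-1}x)$ and $\ell(u^{-1}x)=\ell(x)-\ell(u)$. Hence
$$\ell(y'u)\ge n+\ell(u).$$
Thus $y'$ is shortest in $y'W_0$, and it is the only bad element of this coset. In the filtration of $(\pi_*M)_{y'}$ from Lemma 3.1(2), exactly one graded piece lies outside $\mathcal T$. Hence $(\pi_*M)_{y'}\notin\mathcal T$, a contradiction. ∎

## 4. Nearby cycles and convolution

### 4.1. Unipotent nearby cycles

Put $C=\mathbf A^1_S$. We write $j\colon\mathbf G_m\to C$ and $i\colon\{0\}\to C$ for the inclusions and all their base changes. A subscript $\eta$ denotes restriction to $\mathbf G_m$.

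Let $p\colon\mathbf G_m\to S$ be the projection. The commutative algebra $\Lambda=p_*\mathbf Z$ is augmented by restriction to $1$. It acts on every motive over $\mathbf G_m$ through the counit $p^*\Lambda\to\mathbf Z$. The functor defined in [CHS24, §3] is
$$\Upsilon(F)=(i^*j_*F)\otimes_\Lambda\mathbf Z.$$

The object $\Lambda=\mathbf Z\oplus\mathbf Z(-1)[-1]$ is dualizable and $i^*j_*$ preserves colimits. So $i^*j_*$ commutes with the bar construction computing $-\otimes_\Lambda\mathbf Z$, and we obtain Ayoub's form of the definition [Ayo07]:
$$\Upsilon(F)=i^*j_*(\mathscr U\otimes F),\qquad \mathscr U:=\mathbf Z_{\mathbf G_m}\otimes_\Lambda\mathbf Z.$$
This formula applies equally to equivariant motives on ind-schemes. As a pushout of commutative algebras, $\mathscr U$ is a commutative algebra in $\mathrm{DM}(\mathbf G_m)$. We need only one other fact about it.

**Lemma 4.1.** *The unit map $\mathbf Z\to i^*j_*\mathscr U$ is an isomorphism.*

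*Proof.* Relative purity gives a fiber sequence
$$i_*\mathbf Z(-1)[-2]\to\mathbf Z_C\to j_*\mathbf Z.\tag{4.1}$$
Let $q\colon C\to S$ be the projection. The restriction map $q_*\to i^*$ is invertible on the first two terms, and hence on the third. Thus $\Lambda\to i^*j_*\mathbf Z$ is an isomorphism of algebras, and $i^*j_*\mathscr U=\Lambda\otimes_\Lambda\mathbf Z=\mathbf Z$. ∎

### 4.2. The Beilinson–Drinfeld Grassmannian

The following objects are defined over $\mathbf Z$ and pulled back to $S$. Let $\mathcal G_{\mathbf f}$ be the smooth affine group scheme over $\mathbf Z[t]$ which is $G$ away from $t=0$ and is the parahoric model for $\mathbf f$ at $t=0$ [PZ13, Lou23]. For a ring $R$ and a point $z\in \mathbf A^1(R)$, let $\hat R_z$ be the $t(t-z)$-adic completion of $R[t]$. Put
$$\mathcal K_{\mathbf f}(R,z)=\mathcal G_{\mathbf f}(\hat R_z),\qquad \mathcal L(R,z)=G\big(\hat R_z[\tfrac1{t(t-z)}]\big),\qquad X_{\mathbf f}=(\mathcal L/\mathcal K_{\mathbf f})_{\text{ét}}.$$
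Over $\mathbf G_m$, the pair $(\mathcal L,\mathcal K_{\mathbf f})$ is the constant pair $(LG\times LG,\ L^+G\times P_{\mathbf f})$. Over $0$, it is $(LG,P_{\mathbf f})$.

By [HR20, §3] and [PZ13, Corollary 11.7], $X_{\mathbf f}$ is a separated ind-scheme of ind-finite type. The modifications supported at $z$ form the subspace $\mathrm{Gr}_{\mathcal G_{\mathbf f}}\subset X_{\mathbf f}$, which is ind-projective [Lou23, Théorème 5.1.3]. Those supported at $0$ form the subspace $\mathrm{Fl}_{\mathbf f}\times C$. The twisted product of these two subspaces is ind-proper, and it surjects onto $X_{\mathbf f}$, as one sees on fibers. Hence $X_{\mathbf f}$ is ind-proper.

By (F1), every field-valued point of $X_{\mathbf f}$ lifts to $\mathcal L$. The finite-level quotients of the torsor $\mathcal L\to X_{\mathbf f}$ are smooth, so they have sections Nisnevich-locally by Hensel's lemma. Over affine schemes these sections lift to all levels, because the successive congruence kernels are vector groups. Thus §2.3 applies.

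Put $\mathsf D=\mathrm{DM}(\mathcal K_{\mathbf f}\backslash X_{\mathbf f})$, and define $\mathsf D_\eta$ likewise. By (C1), the functors $i^*$ and $j^*$ are monoidal, and $\mathscr U\otimes-$ is lax monoidal. The right adjoint $j_*$ of $j^*$ is then lax monoidal as well. Consequently,
$$\Upsilon\colon\mathsf D_\eta\to \mathrm{DM}(P_{\mathbf f}\backslash \mathrm{Fl}_{\mathbf f})$$
is lax monoidal. The unit of $\mathscr U$ and the unit of the adjunction give a monoidal transformation $i^*\to\Upsilon j^*$.

### 4.3. Constant families

The group $\mathcal K_{\mathbf f}$ acts on $\mathrm{Fl}_{\mathbf f}\times C\subset X_{\mathbf f}$ through $P_{\mathbf f}$. On this subspace, the convolution diagram of $X_{\mathbf f}$ is the product of $C$ with that of $\mathrm{Fl}_{\mathbf f}$. We therefore have a monoidal functor
$$c\colon\mathsf H_{\mathbf f}\to\mathsf D,\qquad M\mapsto M\boxtimes\mathbf Z_C,$$
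with $i^*c=\mathrm{id}$.

**Lemma 4.2.** *For $N\in\mathsf D$ and $M\in\mathsf H_{\mathbf f}$, we have*
$$i^!(N\star cM)\cong i^!N\star M,\qquad i^!(cM\star N)\cong M\star i^!N.$$
*The same holds over any base of finite type over $S$.*

*Proof.* If $j^*N=0$, this follows from the monoidality of $i^*$ and $j^*$. By localization, it remains to prove that $i^!$ kills both convolutions when $N=j_*F$. We may assume that $F$ and $M$ are bounded.

The functor $i^!$ commutes with proper pushforward and smooth pullback. By the definition of convolution, it thus suffices to show that
$$i^!(N\boxtimes_SM)=0\quad\text{on }X_{\mathbf f}\times_S \mathrm{Fl}_{\mathbf f}.$$
This condition on the underlying motive $M$ is stable under colimits, shifts and twists. It holds for $M=d_*\mathbf Z$, where $d\colon D\to \mathrm{Fl}_{\mathbf f}$ and $D$ is smooth and proper over $S$. Indeed, $N\boxtimes d_*\mathbf Z$ is a proper pushforward of a smooth pullback of $N$.

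These objects generate a category containing all stratified Tate motives, by the usual argument with Demazure resolutions. Namely, an $I$-orbit is the complement in its resolution of finitely many divisors, all of whose intersections are smooth and proper over $S$. So the extension by zero of $\mathbf Z$ from the orbit is a finite extension of shifts of objects $d_*\mathbf Z$. ∎

Let $\epsilon_M\colon M=i^*cM\to\Upsilon(j^*cM)$ be the monoidal transformation obtained from §4.2.

**Proposition 4.3.** *For $M\in\mathsf H_{\mathbf f}$ and $F\in\mathsf D_\eta$, the map $\epsilon_M$ and the structure maps*
$$\Upsilon(F)\star\Upsilon(j^*cM)\to\Upsilon(F\star j^*cM),\qquad \Upsilon(j^*cM)\star\Upsilon(F)\to\Upsilon(j^*cM\star F)$$
*are isomorphisms.*

*Proof.* The composite of $\mathrm{id}\star\epsilon_M$ with the first structure map is obtained by applying $i^*$ to
$$j_*(\mathscr U\otimes F)\star cM\to j_*\big(\mathscr U\otimes(F\star j^*cM)\big).$$
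This map is invertible over $\mathbf G_m$, and $i^!$ kills both sides by Lemma 4.2. Hence it is invertible.

Taking $F=\mathbf 1$ and using Lemma 4.1 shows that $\epsilon_M$ is invertible. The first structure map is therefore invertible for all $F$. The argument for the second is the same. ∎

## 5. The central functor

### 5.1. Centrality

By (C1), the exterior product $\mathsf H_{\rm sph}\times\mathsf H_{\mathbf f}\to\mathsf D_\eta$ is monoidal. Hence
$$\Psi\colon\mathsf H_{\rm sph}\times\mathsf H_{\mathbf f}\to \mathrm{DM}(P_{\mathbf f}\backslash \mathrm{Fl}_{\mathbf f}),\qquad(A,M)\mapsto\Upsilon(A\boxtimes M\boxtimes\mathbf Z_{\mathbf G_m})$$
is lax monoidal. Denote its structure maps by $\mu_{a,b}\colon\Psi(a)\star\Psi(b)\to\Psi(ab)$.

Since $\mathrm{Gr}_{\mathcal G_{\mathbf f}}$ is closed in $X_{\mathbf f}$, we have $\Psi(A,\mathbf 1)=\mathsf Z_{\mathbf f}(A)$. By Proposition 4.3, $\epsilon$ is a monoidal isomorphism from the inclusion of $\mathsf H_{\mathbf f}$ to $\Psi(\mathbf 1,-)$. The same proposition shows that
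$$\mu_{a,m}\text{ and }\mu_{m,a}\text{ are invertible for all }a\text{ and all }m=(\mathbf 1,M).\tag{5.1}$$
This gives the isomorphisms of Theorem 1.1(2):
$$\sigma_{A,M}\colon\ \mathsf Z_{\mathbf f}(A)\star M\xrightarrow{\ \sim\ }\Psi(A,M)\xleftarrow{\ \sim\ }M\star\mathsf Z_{\mathbf f}(A).$$

For $a=(A,\mathbf 1)$ and $b=(B,\mathbf 1)$, we call $\mu_{a,b}$ the *Künneth map* and denote it by
$$\kappa^{\mathbf f}_{A,B}\colon\mathsf Z_{\mathbf f}(A)\star\mathsf Z_{\mathbf f}(B)\to\mathsf Z_{\mathbf f}(A\star B).$$

### 5.2. Change of facet

**Lemma 5.1.** *Let $A,B\in\mathsf H_{\rm sph}$.*

1. *We have $\mathsf Z_{\mathbf f_0}(A)\cong A$, and $\kappa^{\mathbf f_0}_{A,B}$ is invertible.*
2. *On underlying motives, $\pi_{\mathbf f*}\mathsf Z_{\mathbf a_0}(A)\cong\mathsf Z_{\mathbf f}(A)$, and the arrow $\pi_{\mathbf f*}\kappa^{\mathbf a_0}_{A,B}$ is isomorphic to $\kappa^{\mathbf f}_{A,B}$.*

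*Proof.* (1) The group $\mathcal G_{\mathbf f_0}$ is constant, so the coordinate $t-z$ identifies $\mathrm{Gr}_{\mathcal G_{\mathbf f_0}}$ with $\mathrm{Gr}\times C$. All of §4.3 applies to this constant family, with the roles of $0$ and $z$ exchanged. It yields an isomorphism $\mathrm{id}\to\mathsf Z_{\mathbf f_0}$ of lax monoidal functors.

(2) The inclusion $\mathcal K_{\mathbf a_0}\subset\mathcal K_{\mathbf f}$ gives an ind-proper map $\rho\colon X_{\mathbf a_0}\to X_{\mathbf f}$ with special fiber $\pi_{\mathbf f}$. Put $\tilde A_{\mathbf f}=j_*(A\boxtimes\mathbf 1\boxtimes\mathscr U)$. Then $\kappa^{\mathbf f}_{A,B}=i^*k_{\mathbf f}$, where
$$k_{\mathbf f}\colon\tilde A_{\mathbf f}\star\tilde B_{\mathbf f}\to\widetilde{(A\star B)}_{\mathbf f}$$
is the unique map which is given over $\mathbf G_m$ by the multiplication of $\mathscr U$. Uniqueness holds because the target lies in the image of $j_*$.

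Over $\mathbf G_m$, the map $\rho$ is the identity on $\mathrm{Gr}\times\{e\}\times\mathbf G_m$. Thus $\rho_*\tilde A_{\mathbf a_0}\cong\tilde A_{\mathbf f}$ as $\mathcal K_{\mathbf a_0}$-equivariant motives, and similarly for $B$ and $A\star B$. By (C2),
$$\rho_*(\tilde A_{\mathbf a_0}\star\tilde B_{\mathbf a_0})\cong\tilde A_{\mathbf f}\star\tilde B_{\mathbf f}.$$
Over $\mathbf G_m$, both twisted products are supported on $(\mathrm{Gr}\tilde\times \mathrm{Gr})\times\{(e,e)\}\times\mathbf G_m$, where the maps used in (C2) are the identity. So $\rho_*k_{\mathbf a_0}$ is again given there by the multiplication of $\mathscr U$. By uniqueness it equals $k_{\mathbf f}$. Now apply $i^*$ and proper base change. ∎

### 5.3. Preservation of Tate motives

*Proof of Theorem 1.1(1).* On underlying motives, $\mathsf Z_{\mathbf f}$ is given by a functor $\mathrm{DM}(\mathrm{Gr})\to \mathrm{DM}(\mathrm{Fl}_{\mathbf f})$ which commutes with colimits and twists. Both assertions therefore follow if $\mathsf Z_{\mathbf f}(A)$ is anti-effective stratified Tate for $A=\iota_!\mathbf Z$, where $\iota$ is the inclusion of an $L^+G$-orbit.

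The motive $M=\mathsf Z_{\mathbf a_0}(A)$ is bounded. It commutes with every $T_x$ by §5.1, and $\pi_*M\cong A$ by Lemma 5.1. Theorem 1.2 shows that its stalks lie in $\mathcal E(S)$. By Lemma 3.1(2), so do the stalks of $\mathsf Z_{\mathbf f}(A)\cong\pi_{\mathbf f*}M$. Corollary 2.2 finishes the proof. ∎

### 5.4. Monoidality

*Proof of Theorem 1.1(3).* We show that $\kappa^{\mathbf f}_{A,B}$ is invertible. By Lemma 5.1(2), we may take $\mathbf f=\mathbf a_0$. Since all functors involved preserve colimits, we may take $A$ and $B$ bounded.

Put $a=(A,\mathbf 1)$, $b=(B,\mathbf 1)$ and $m=(\mathbf 1,T_x)$. The object $m$ commutes with $a$ and $b$ in the product category. Associativity of $\mu$, together with (5.1), gives isomorphisms of arrows
$$\mu_{a,b}\star T_x\ \cong\ \mu_{a,bm}\ \cong\ \mu_{a,mb}\ \cong\ \mu_{am,b}\ \cong\ \mu_{ma,b}\ \cong\ T_x\star\mu_{a,b}.$$
Hence the cofiber $Q$ of $\mu_{a,b}=\kappa^{\mathbf a_0}_{A,B}$ commutes with every $T_x$. It is bounded, and $\pi_*Q=0$ by Lemma 5.1. By Theorem 1.2 with $\mathcal T=0$, all its stalks vanish. Thus $Q$ vanishes on every cell, and $Q=0$. ∎

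*End of the proof of Theorem 1.1.* By associativity and (5.1), the arrow $\mu_{(A,M),(B,M')}$ is isomorphic to $M\star\kappa^{\mathbf f}_{A,B}\star M'$. It is therefore invertible. The unit map of $\Psi$ is invertible by Lemma 4.1. So $\Psi$ is monoidal, and it takes values in $\mathsf H_{\mathbf f}$ by part (1) and (F2).

Under the monoidal isomorphism $\epsilon$, the map $\sigma_{A,M}$ is the image under $\Psi$ of the tautological isomorphism
$$(A,\mathbf 1)(\mathbf 1,M)\cong(A,M)\cong(\mathbf 1,M)(A,\mathbf 1).$$
These tautological isomorphisms are natural, unital and multiplicative in each variable, and a monoidal functor preserves these properties. Suppressing associators and $\kappa$, we obtain
$$\sigma_{A,M\star M'}=(\mathrm{id}\star\sigma_{A,M'})(\sigma_{A,M}\star \mathrm{id}),\qquad \sigma_{A\star B,M}=(\sigma_{A,M}\star \mathrm{id})(\mathrm{id}\star\sigma_{B,M}).$$
The first identity says that $(\mathsf Z_{\mathbf f}(A),\sigma_{A,-})$ is an object of the Drinfeld center. The second says that $\kappa^{\mathbf f}_{A,B}$ is a morphism in the center. This gives the required monoidal functor. By part (1) and (F2), it restricts to the anti-effective subcategories. ∎

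**Remark 5.2.** In [CHS24], the monodromy is defined by lifting $-\otimes_\Lambda\mathbf Z$ to a symmetric monoidal functor with values in motives carrying a rational monodromy operator. This lifts the algebra $\mathscr U$ to that category. The maps $\epsilon$, $\sigma$ and $\kappa$ are built from the unit and multiplication of $\mathscr U$, so they respect the monodromy.

### 5.5. Whitney–Tateness

*Proof of Theorem 1.3.* Strata in the special fiber, and restrictions to $\mathbf G_m$, are covered by (F2). Let $g$ denote base change along $S'\to S$, and put $N_{\mathbf f}=j_*(A\boxtimes\mathbf 1\boxtimes\mathbf Z_{\mathbf G_m})$. It remains to show, for anti-effective stratified Tate $A$, that
$$i^*N_{\mathbf f}\text{ is anti-effective stratified Tate},\qquad i^!g^*N_{\mathbf f}=0.$$
Indeed, the vanishing says that the base change map for $j_*$ is invertible on this object. As in §5.3, we may assume $A=\iota_!\mathbf Z$.

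Let $N=N_{\mathbf a_0}$. The motives $N\star cT_x$ and $cT_x\star N$ agree over $\mathbf G_m$, and $i^!$ kills both by Lemma 4.2. They are therefore isomorphic. It follows that $i^*N$ commutes with every $T_x$. By Lemma 4.2 over $S'$, so does $i^!g^*N$.

As in Lemma 5.1(2), the pushforward of $N$ to $X_{\mathbf f}$ is $N_{\mathbf f}$. Lemma 4.2 for the constant family $\mathrm{Gr}_{\mathcal G_{\mathbf f_0}}$ gives $N_{\mathbf f_0}=A\boxtimes j_*\mathbf Z$, over both $S$ and $S'$. The sequence (4.1) is compatible with base change, so
$$\pi_*i^*N\cong A\otimes\Lambda,\qquad \pi_*i^!g^*N=0.$$
By Theorem 1.2, the stalks of $i^*N$ lie in $\mathcal E(S)$, and $i^!g^*N=0$. Now push forward along $\pi_{\mathbf f}$, and apply Lemma 3.1(2) and Corollary 2.2. ∎
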